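\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MLE}{\mathrm{MLE}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\st}{st}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Dimension-free accuracy of saddlepoint maximum likelihood estimation for count data}
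\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saddlepoint likelihoods are used when observed counts $x_1,\dots,x_d$ are overlapping totals of unobserved counts. In applications there are many totals and some are small, whereas the existing theory for the resulting maximum likelihood estimate (MLE) fixes $d$ and lets every count tend to infinity. We remove both restrictions for latent Poisson and multinomial models, and for non-identically distributed sums with a Poisson component. The pattern of overlaps is arbitrary. The main assumptions are that each individual contributes a bounded amount, and that a fixed fraction of each fitted total comes from individuals counted nowhere else. The errors in the log-likelihood and in its normalised gradient are then $O(\sum_i 1/x_i)$, with constants independent of the dimension. For counts of order $n$, under identifiability and conditioning assumptions, the saddlepoint MLE is within $O(1/n^2)$ of the true MLE uniformly in $d$. The two estimators are asymptotically equivalent for $d=o(n^3)$, although the approximation to the likelihood can already fail when $d$ is of order $n$. These rates are sharp. The proof replaces Fourier inversion by a Poincar\'e inequality for the latent counts given the data.
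\end{abstract}

\section{Introduction}

Let $X$ be a vector of $d$ counts whose distribution depends on a parameter $\theta$, and let $K(s;\theta)=\log\E(e^{sX})$ be its cumulant generating function. For an observed value $x$, let $\hat s$ solve $K'(\hat s;\theta)=x$. The likelihood and its saddlepoint approximation are
\begin{equation}\label{SPA}
L(\theta;x)=\P_\theta(X=x),\qquad
\hat L(\theta;x)=\frac{\exp(K(\hat s;\theta)-\hat sx)}{\sqrt{\det(2\pi K''(\hat s;\theta))}} .
\end{equation}
Their maximisers are the true MLE $\theta_\MLE$ and the saddlepoint MLE $\hat\theta_\MLE$. The second is attractive when $X$ consists of overlapping totals of unobserved counts. Then $K$ is explicit, while $L$ is a sum over all integer solutions of a large linear system \cite{ZBF,OFG2}.

For a sum of $n$ i.i.d.\ vectors of fixed dimension, $\hat L/L=1+O(1/n)$, as in Daniels \cite{Daniels}. Goodman \cite{Goodman} showed that the error in the gradient of the log-likelihood is also $O(1/n)$. He deduced that $|\hat\theta_\MLE-\theta_\MLE|=O(1/n^2)$ when the mean identifies the parameter. (See Ogden \cite{Ogden} for the general role of gradient errors.) Oketch, Fewster and Goodman \cite{OFG1} then gave a computable approximation to this discrepancy. The theory in \cite{Goodman} does not allow the dimension, or even the number of independent replicates, to grow. Among the directions left open there are large-sample limits, non-i.i.d.\ sums, uniform bounds, and a fuller treatment of integer-valued data.

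These gaps matter in the motivating applications. A capture--recapture experiment with $r$ occasions produces $2^r-1$ counts, many of them very small, and a network or a time series can produce far more counts than the size of any one of them. The likelihood approximation can then be poor, and yet the MLE is observed to be very accurate \cite{ZBF}.

Existing high-dimensional results do not explain this. Tang and Reid \cite{TR} and Katsevich \cite{Katsevich} treat densities. The latter obtains relative error $O(d^2/n)$ when $d^2/n$ is small, for a class of distributions different from ours. Barvinok and Hartigan \cite{BH} give conditions under which an analogue of \eqref{SPA} counts integer points with small relative error. Capacity inequalities \cite{BLP,LM} hold in every dimension, but they concern special designs and lose a factor for each coordinate. We know of no earlier bound on the gradient error, or on the MLE error, for dependent counts in growing dimension.

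This paper proves such bounds for every dimension. When $d$ is much larger than the counts, $L/\hat L$ can be exponentially small, so we do not try to show that an inversion integral is close to a Gaussian integral. We work instead with the conditional law of the latent variables given $X=x$. This law has positive weights, and its low moments determine the gradient error. We show that it satisfies a Poincar\'e inequality for any pattern of overlaps, and we compute the moments by integrating by parts twice. The likelihood bound comes last, by integrating the gradient bound.

The Poincar\'e inequality uses the Bochner-type identity of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}. The idea of exploiting a positive definite interaction in that identity is due to Kondratiev, Kuna and Ohlerich \cite{KKO}; a related criterion for discrete models appears in \cite{CCCYZ}. Integration by parts through resampling one variable is standard in Stein's method \cite{Chatterjee}.

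\paragraph*{Outline of the paper}
Section~\ref{s:main} describes the models and states Theorems~\ref{T:main}--\ref{T:sampling}. Section~\ref{s:structure} expresses the error in terms of fitted values and states the key estimate, Proposition~\ref{P:key}. Section~\ref{s:proofs} deduces the theorems, and Section~\ref{s:conclusion} concludes. The key estimate is proved in Appendices~\ref{a:law}--\ref{a:moments}, and Appendix~\ref{a:examples} contains examples.

\section{Main results}\label{s:main}

\subsection{Setup and notation}

We treat $X$ as a column vector and $s$ as a row vector, and primes on $K$ denote $s$-derivatives. The unit vectors are $e_1,\dots,e_d$, and $|a|_1=\sum_i|a_i|$. The model is
\begin{equation}\tag{M}\label{M}
X=\sum_{a\in\cA}a\,U_a+\sum_k Y_k ,
\end{equation}
where both sums are finite and all the variables are independent. The set $\cA\subset\Z_+^d\setminus\{0\}$ contains the unit vectors, and $U_a$ is Poisson with mean $\lambda_a(\theta)$. Each $Y_k$ has an arbitrary distribution on a fixed finite subset of $\Z_+^d$ containing $0$. All rates and probabilities are positive and continuously differentiable in $\theta\in\R^q$.

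Zero counts are handled exactly. The event that the corresponding coordinates vanish has an explicit probability, and given this event the other coordinates again have the form \eqref{M}. We apply \eqref{SPA} to those coordinates only. Hence we assume that every $x_i\ge1$. The function $K(s;\theta)-sx$ is then strictly convex and tends to infinity with $|s|$, so $\hat s$ exists.

The \emph{fitted values} are the rates and probabilities after tilting by $\hat s$:
\begin{equation}\label{fitted}
m_a=\lambda_ae^{\hat sa},\qquad \nu_i=m_{e_i},\qquad p_k(a)=\frac{\P(Y_k=a)\,e^{\hat sa}}{\E(e^{\hat sY_k})}.
\end{equation}
Our hypothesis involves two numbers $b,\kappa\ge1$:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
|a|_1\le b\text{ for every $a\in\cA$ and every value $a$ of every $Y_k$},\\
\nu_i\ge x_i/\kappa\text{ for all }i,\qquad p_k(0)\ge1/\kappa\text{ for all }k .
\end{gathered}
\end{equation}

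The second line can be checked without finding $\hat s$. It holds with $\kappa=\beta^{b+1}$ if
\begin{equation}\label{sufficient}
\max(x_i,\E X_i)\le\beta\lambda_{e_i}\text{ for all }i,\qquad \P(Y_k=0)\ge1/\beta\text{ for all }k .
\end{equation}
Indeed, $\nu_i\le x_i$ gives $e^{\hat s_i}\le\beta$, so that $\beta^{-1}\le\E(e^{\hat sY_k})\le\beta^b$. The saddlepoint equation then gives $x_i\le\beta^be^{\hat s_i}\E X_i\le\beta^{b+1}\nu_i$.

Finally, write
\[
D=\log L(\theta;x)-\log\hat L(\theta;x),\qquad \cE=\sum_{i=1}^d\frac1{x_i},
\]
and let $G$ be the largest of the numbers $|\nabla_\theta\log m_a|$ and $|\nabla_\theta\log p_k(a)|$. These derivatives are taken at fixed $x$ and include the variation of $\hat s$. Thus $G$ records the scale of the parametrisation, and it can be computed from $K$ and the model probabilities.

\subsection{A class of examples}

A \emph{latent Poisson model} is \eqref{M} with no terms $Y_k$. Here $U_a$ is the number of individuals with latent identity $a$, and each of them adds $a_i$ to the $i$th total. Equivalently $X=AU$, where $A$ is any non-negative integer matrix containing an identity block. In a \emph{latent multinomial model}, a fixed number $T$ of individuals choose identities in $\cA\cup\{0\}$ independently, with positive probabilities $\lambda_a(\theta)$. In that case the fitted values are $m_a=T\lambda_ae^{\hat sa}/\sum_c\lambda_ce^{\hat sc}$.

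Such models describe capture--recapture with misidentification \cite{Link,ZBF} and traffic counts on the links of a network \cite{Vardi}. For them, \eqref{H} says that no individual is counted more than $b$ times, and that a fraction at least $1/\kappa$ of each total is attributed to individuals counted once. It does not restrict the number of identities, and the fitted values of the other identities may be arbitrarily small. The terms $Y_k$ accommodate known individuals with their own covariates, as in autoregressive or branching models with Poisson immigration \cite{PDF}.

\subsection{Main results}

\subsubsection{Approximation error in the log-likelihood and its gradient}

\begin{theorem}[Dimension-free error bounds]\label{T:main}
There is a constant $C=C(b,\kappa)$ such that, for every model \eqref{M} and every $\theta$ and $x$ satisfying \eqref{H},
\begin{equation}\label{mainbound}
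|D|\le C\,\cE,\qquad |\nabla_\theta D|\le C\,G\,\cE .
\end{equation}
In a latent Poisson model, every directional derivative $\partial$ in $\theta$ also satisfies
\begin{equation}\label{l2bound}
|\partial D|\le \frac{C\,\cE}{\sqrt{\min_ix_i}}\Bigl(\sum_{a\in\cA}m_a(\partial\log\lambda_a)^2\Bigr)^{1/2}.
\end{equation}
\end{theorem}

When many counts are small, $\cE$ is large. The next theorem shows that a set of counts, however small, contributes only a constant independent of $\theta$, provided no individual appears in that set twice. Let $\st(j)=\log(\sqrt{2\pi j}\,j^je^{-j}/j!)$ be the error in Stirling's formula, so that $-1/(12j)<\st(j)<0$.

\begin{theorem}[Sparse data]\label{T:sparse}
Consider a latent Poisson model satisfying \eqref{H}. Let $O$ be a set of coordinates, possibly empty, such that $\sum_{i\in O}a_i\le1$ for all $a\in\cA$, and put $\cE_O=\sum_{i\notin O}1/x_i$. Then, with $C=C(b,\kappa)$,
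\[
\Bigl|D-\sum_{i\in O}\st(x_i)\Bigr|\le C\,\cE_O,\qquad |\nabla_\theta D|\le C\,G\,\cE_O .
\]
The same holds for a latent multinomial model satisfying \eqref{H} and $T-|x|_1\ge T/\kappa$, with $\cE_O$ replaced by $\cE_O+1/T$.
\end{theorem}

\subsubsection{MLE error and sampling distribution}

Now suppose that the counts have a common order $n$. Fix $\theta_0$ and put
\[
\bar x=\E_{\theta_0}X,\qquad H=\Cov_{\theta_0}(X),\qquad B=\nabla_\theta\E_\theta X\big|_{\theta_0},\qquad \cI=B^TH^{-1}B .
\]
We assume the first line of \eqref{H} and, for some $\beta\ge1$, the following.
\begin{enumerate}
\item[(A1)] For $|\theta-\theta_0|\le1/\beta$ we have $\lambda_{e_i}\ge n/\beta$, $\E_\theta X_i\le\beta n$ and $\P_\theta(Y_k=0)\ge1/\beta$. On this ball, the functions $\log\lambda_a$ and $\log[\P_\theta(Y_k=a)/\P_\theta(Y_k=0)]$ have continuous first and second derivatives bounded by $\beta$.
\item[(A2)] The smallest eigenvalue of $\cI$ is at least $nd/\beta$.
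\item[(A3)] $\sum_j|(H^{-1})_{ij}|\le\beta/n$ for every $i$.
\end{enumerate}
Assumption (A2) is a uniform version of the identifiability condition in \cite{Goodman}. Assumption (A3) follows from (A1), with a larger $\beta$, in two common cases. One is a latent Poisson model with $b\le2$, by diagonal dominance. The other is when $H$ has bounded bandwidth, by \cite{DMS}.

\begin{theorem}[MLE error bound]\label{T:MLE}
Under these assumptions there are positive constants $r,\delta,n_0,C$, depending only on $b,\beta,q$, with the following property. If $n\ge n_0$ and $\max_i|x_i-\bar x_i|\le\delta n$, then $\hat L$ has a unique maximiser $\hat\theta_\MLE$ in the ball $|\theta-\theta_0|\le r$, and every maximiser $\theta_\MLE$ of $L$ in this ball satisfies
\[
|\hat\theta_\MLE-\theta_\MLE|\le C/n^2 .
\]
Under $\P_{\theta_0}$, the condition on $x$ fails with probability at most $2de^{-n/C}$.
\end{theorem}

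\begin{theorem}[Sampling distribution]\label{T:sampling}
Consider a sequence of models satisfying these assumptions with the same $b,\beta,q$, where $n\to\infty$ and $d=o(n^3)$. Under $\P_{\theta_0}$, the estimators in Theorem~\ref{T:MLE} satisfy
\[
\bigl(\cI^{1/2}(\hat\theta_\MLE-\theta_0),\ \cI^{1/2}(\theta_\MLE-\theta_0)\bigr)\overset{d}{\longrightarrow}(W,W),
\]
where $W$ is standard normal in $\R^q$.
\end{theorem}

\subsection{Discussion}

For counts of order $n$, Theorem~\ref{T:main} gives $\hat L/L\to1$ when $d=o(n)$. Estimation remains accurate much further, because the MLE error $n^{-2}$ stays below the standard error $(nd)^{-1/2}$ until $d$ reaches $n^3$. Example~\ref{ex:sharp} shows that neither range can be enlarged. Independent replicates can be concatenated into one vector, so Theorem~\ref{T:sampling} also covers, for these models, the joint limit of large counts and large sample size.

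Theorems~\ref{T:main} and~\ref{T:sparse} are not asymptotic, and they do not assume that the data come from the model. They control the log-likelihood uniformly over any set of parameters on which \eqref{H} holds.

Some condition like $\nu_i\ge x_i/\kappa$ is needed to exclude arithmetic obstructions. For instance, if $X=U_1+2U_2$ and $x$ is odd, then $L/\hat L\to0$ as the fitted value of $U_1$ tends to zero, however large $x$ is. Our constants are not optimised, and the proof gives a dependence on $b$ that is at least exponential.

\section{Structure of the approximation error}\label{s:structure}

As in \cite{Goodman}, tilting by $\hat s$ removes the exponential factor shared by $L$ and $\hat L$. Write $N_i=U_{e_i}$ and $\cA^*=\cA\setminus\{e_1,\dots,e_d\}$. Let $\tilde\P$ be the law under which $U_a$ has mean $m_a$ and $Y_k$ has distribution $p_k$, with mean $\mu_k$. Under $\tilde\P$, the vector $X$ has mean $x$ and covariance $\Sigma=K''(\hat s;\theta)$. Hence
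\begin{equation}\label{Dfitted}
D=\log\tilde\P(X=x)+\tfrac12\log\det(2\pi\Sigma),\qquad
\nu=x-\sum_{a\in\cA^*}m_aa-\sum_k\mu_k .
\end{equation}
For fixed $x$, we regard $D$ as a function of the \emph{free variables} $m_a$ ($a\in\cA^*$) and $p_k(a)$ ($a\ne0$). These determine $\nu$ and $p_k(0)$.

To cover multinomial sampling we work in slightly greater generality. The vectors in $\cA^*$ and the values of the $Y_k$ may lie in $\Z^d$, provided each coordinate $i$ is either \emph{additive} (all these vectors have $a_i\ge0$) or \emph{subtractive} (all have $a_i\le0$). We assume
\begin{equation}\tag{H$'$}\label{H'}
|a|_1\le b,\quad x_i\ge1,\quad \frac1\kappa\le\frac{\nu_i}{x_i}\le\kappa,\quad p_k(0)\ge\frac1\kappa,\quad N_i\le\kappa x_i\text{ whenever }X=x .
\end{equation}
When all coordinates are additive, this follows from \eqref{H}. In general, the sign condition gives
\begin{equation}\label{rowsum}
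\sum_{a\in\cA^*}m_a|a_i|+\sum_k\sum_ap_k(a)|a_i|=|x_i-\nu_i|\le\kappa x_i .
\end{equation}

\begin{prop}\label{P:key}
Under \eqref{H'} there are numbers $t_i\ge0$, with $\sum_ix_it_i\le C(b,\kappa)\,\cE$, such that for all the free variables
\[
\Bigl|\frac{\partial D}{\partial m_a}\Bigr|\le\sum_i|a_i|\,t_i,\qquad
\Bigl|\frac{\partial D}{\partial p_k(a)}\Bigr|\le\sum_i(|a_i|+|\mu_{k,i}|)\,t_i .
\]
\end{prop}

Thus $t_i$ is of order $x_i^{-2}$ on average. We make no claim about an individual $t_i$. Working with averages throughout is what allows the overlaps to be arbitrary.

\section{Proofs of Theorems~\ref{T:main}--\ref{T:sampling}}\label{s:proofs}

\subsection{Proof of Theorem~\ref{T:main}}

We prove \eqref{mainbound} under \eqref{H'}. The chain rule, Proposition~\ref{P:key} and \eqref{rowsum} give
\[
|\nabla_\theta D|\le2\kappa G\sum_ix_it_i\le CG\cE .
\]

Next multiply all the free variables by $\tau\in(0,1]$. This replaces $\nu$ by $(1-\tau)x+\tau\nu$ and does not decrease $p_k(0)$, so \eqref{H'} still holds. The same calculation gives $|dD/d\tau|\le C\cE$. At $\tau=0$ the coordinates of $X$ are independent Poisson variables, and $D=\sum_i\st(x_i)\in[-\cE/12,0]$. Integrating over $\tau$ gives $|D|\le C\cE$.

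For \eqref{l2bound}, we have
\[
\sum_{a\in\cA^*}m_a\Bigl(\frac{\partial D}{\partial m_a}\Bigr)^2\le b\sum_ix_it_i^2\le \frac{C\cE^2}{\min_ix_i}.
\]
Differentiating $\sum_{a\in\cA}m_aa=x$ shows that, for the weights $m_a$, the function $a\mapsto\partial\log m_a$ is orthogonal to all linear functions of $a$. It differs from $\partial\log\lambda_a$ by the linear function $(\partial\hat s)a$. Hence $\sum m_a(\partial\log m_a)^2\le\sum m_a(\partial\log\lambda_a)^2$, and the Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{T:sparse}}

In the Poisson case the totals $X_o$, $o\in O$, are independent Poisson variables, with means $\Lambda_o$ say. Given that they equal $x_o$, the other coordinates follow \eqref{M}. For each $o$ there are $x_o$ terms $Y_k$, taking the value $a$ with probability $\lambda_{e_o+a}/\Lambda_o$. Let $M_o$ be the moment generating function of such a term. With $s'$ denoting the coordinates of $s$ outside $O$,
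\[
K(s)=K_1(s')+\sum_{o\in O}\Lambda_o\bigl(e^{s_o}M_o(s')-1\bigr),
\]
where $K_1$ comes from the identities that do not meet $O$.

Minimise $K(s)-sx$ over the variables $s_o$. The result is
\[
K_1(s')+\sum_ox_o\log M_o(s')-\sum_{i\notin O}s_ix_i+\sum_o\bigl(x_o-\Lambda_o-x_o\log(x_o/\Lambda_o)\bigr).
\]
At the minimum, the Hessian in the variables $s_o$ is $\diag(x_o)$, and its Schur complement is the Hessian of the displayed function. Therefore $\hat L$ is the product of the saddlepoint approximations for the $X_o$ and for the conditional model. So $D-\sum_o\st(x_o)$ is the error for the conditional model. The fitted probabilities of that model are $p_k(a)=m_{e_o+a}/x_o$, and in particular $p_k(0)=\nu_o/x_o\ge1/\kappa$. Now apply \eqref{mainbound}. This argument also allows subtractive coordinates outside $O$.

In the multinomial case, let $U_a$, $a\in\cA\cup\{0\}$, instead be independent Poisson variables with means $\lambda_a$, and let $T'$ be their sum. The factorisation above, applied to the single coordinate $T'$, shows that the error for $(T',X)$ at $(T,x)$ is $D+\st(T)$, and that the fitted values are unchanged.

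Replace $T'$ by $X_0=T'-\sum_iX_i$. This unimodular change of coordinates affects neither $L$ nor $\hat L$. The identity $a$ becomes $(1-|a|_1,a)$, so the identities $0,e_1,\dots,e_d$ become the unit vectors and the new coordinate is subtractive. Its observed value is $x_0=T-|x|_1\ge T/\kappa$, and both $\nu_0$ and $N_0$ lie in $[x_0,T]$. Thus \eqref{H'} holds with $2b$ in place of $b$, and the Poisson case applies. \qed

\subsection{Proof of Theorem~\ref{T:MLE}}

Constants here depend only on $b,\beta,q$. For $|s|_\infty\le1$, consider an array of derivatives of $K$ of order between one and four in $s$ and at most two in $\theta$. If one $s$-index $i$ is fixed, the absolute values sum to $O(n)$ over the remaining indices. To see this, put $o_k(a)=\P(Y_k=a)/\P(Y_k=0)$. Up to terms free of $s$,
\[
K=\sum_a\lambda_ae^{sa}+\sum_k\log\sum_ao_k(a)e^{sa}.
\]
Each term of the derivative contains a factor $\lambda_aa_i$ or $o_k(a)a_i$, and these factors sum to at most $\beta\,\E X_i$. The remaining factors have bounded sums, because $|a|_1\le b$, $\sum_ao_k(a)\le\beta$, and every denominator is at least $1$.

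Put $\rho=|\theta-\theta_0|+|x-\bar x|_\infty/n$. By (A3), for small $\rho$ the map $s\mapsto s-(K'(s;\theta)-x)^TH^{-1}$ is a contraction of a ball $|s|_\infty\le C\rho$. Hence $|\hat s|_\infty\le C\rho$, and $K''(\hat s;\theta)^{-1}-H^{-1}$ has absolute row sums $O(\rho/n)$. Implicit differentiation gives, entrywise,
\begin{equation}\label{ds}
\nabla_\theta\hat s^T=-(K'')^{-1}\nabla_s\nabla_\theta K=-H^{-1}B+O(\rho)=O(1),\qquad \nabla_\theta^2\hat s=O(1).
\end{equation}
It follows that \eqref{H} holds with $\kappa=O(1)$, and that $G=O(1)$ and $\cE=O(d/n)$. By Theorem~\ref{T:main},
\begin{equation}\label{gradD}
|\nabla_\theta D|\le Cd/n .
\end{equation}

Write $\log\hat L=\ell_0+\ell_1$, where $\ell_0=K(\hat s;\theta)-\hat sx$. Since $K(0;\theta)=0$ for all $\theta$,
\begin{align*}
\nabla_\theta\ell_0&=(\nabla_\theta K)(\hat s;\theta)=O(\rho nd),\\
\nabla^2_\theta\ell_0&=\nabla^2_\theta K-(\nabla_s\nabla_\theta K)^T(K'')^{-1}\nabla_s\nabla_\theta K=-\cI+O(\rho nd).
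\end{align*}
The first two $\theta$-derivatives of $\ell_1=-\frac12\log\det(2\pi K'')$ are traces of matrices with bounded absolute row sums, so they are $O(d)$. Therefore
\begin{equation}\label{hess}
\nabla_\theta\log\hat L=O(\rho nd+d),\qquad \nabla_\theta^2\log\hat L=-\cI+O(\rho nd+d).
\end{equation}

Choose $r$ small, then $\delta$ much smaller, and $n_0$ large. By (A2), the Hessian in \eqref{hess} has all eigenvalues at most $-nd/(2\beta)$ throughout the ball. Using the gradient bound at $\theta_0$, we see that the maximiser is unique and satisfies
\begin{equation}\label{consistent}
|\hat\theta_\MLE-\theta_0|\le C(|x-\bar x|_\infty+1)/n\le r/2 .
\end{equation}
By \eqref{gradD}, every $\theta$ in the ball satisfies
\[
\log L(\theta;x)-\log L(\hat\theta_\MLE;x)\le-\frac{nd}{4\beta}|\theta-\hat\theta_\MLE|^2+\frac{Cd}{n}|\theta-\hat\theta_\MLE| .
\]
The left side is non-negative at $\theta_\MLE$, which proves the error bound. The probability estimate follows from Bernstein's inequality for each coordinate. \qed

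\subsection{Proof of Theorem~\ref{T:sampling}}

Let $\mathcal B$ be the box $|x-\bar x|_\infty\le n^{2/3}$. By Bernstein's inequality, $\P(X\notin\mathcal B)$ decays faster than any power of $n$. Put $S_1(x)=B^TH^{-1}(x-\bar x)$, and for real $x\in\mathcal B$ put
\[
F(x)=\nabla_\theta\log\hat L(\theta_0;x)^T-S_1(x).
\]
We have $\partial\ell_0/\partial x_i=-\hat s_i$ and
\[
\frac{\partial\ell_1}{\partial x_i}=-\frac12\sum_j(K'')^{-1}_{ij}\tr\Bigl((K'')^{-1}\frac{\partial K''}{\partial s_j}\Bigr).
\]
By the estimates in the preceding proof, the last expression and its $\theta$-gradient are $O(1/n)$. So \eqref{ds} gives $|\partial F/\partial x_i|\le Cn^{-1/3}$.

Extend $F$ by composing it with the coordinatewise projection onto $\mathcal B$. The Efron--Stein inequality for the independent variables in \eqref{M} gives
\[
\E|F(X)-\E F(X)|^2\le Cn^{-2/3}\Bigl(\sum_a\lambda_a+\sum_k\P(Y_k\ne0)\Bigr)=o(nd).
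\]
To bound the mean, let $S_0$ be the true score at $\theta_0$. Both $S_0$ and $S_1$ have mean zero and second moment $O(nd)$; for $S_0$ this holds because it is a conditional expectation of the complete-data score. On $\mathcal B$ we have $F=S_0-S_1+O(d/n)$ by \eqref{gradD}, and $F=O(nd)$ everywhere. Hence $\E F(X)=O(d/n)+o(1)$, which is $o(\sqrt{nd})$ because $d=o(n^3)$.

Thus the saddlepoint score at $\theta_0$ is $S_1(X)+o_\P(\sqrt{nd})$. The eigenvalues of $\cI$ are of order $nd$, so \eqref{hess} and \eqref{consistent} give
\[
\cI^{1/2}(\hat\theta_\MLE-\theta_0)=\cI^{-1/2}S_1(X)+o_\P(1).
\]
The entries of $H^{-1}B$ are bounded. After splitting the Poisson variables into pieces of mean at most one, Lyapunov's theorem applies to $S_1(X)$, whose covariance is $\cI$. Finally, $|\cI^{1/2}(\hat\theta_\MLE-\theta_\MLE)|\le C\sqrt{d/n^3}\to0$ on $\mathcal B$. \qed

\section{Conclusion}\label{s:conclusion}

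For the count models studied here, the $O(1/n^2)$ accuracy of the saddlepoint MLE does not depend on the dimension. The error in the score and the information both grow in proportion to $d$, so their ratio stays small even when the likelihood itself is badly approximated.

Several questions remain. We have not determined whether (A3) can be removed from Theorem~\ref{T:MLE}; it is not needed in Theorems~\ref{T:main} and~\ref{T:sparse}. Our results also do not cover individuals with unbounded contributions, general designs without singly counted individuals, or the MLE error for parameters that the mean does not identify.

\appendix

\section{The conditional law of the latent variables}\label{a:law}

Throughout Appendices~\ref{a:law}--\ref{a:moments} we assume \eqref{H'}, and constants depend only on $b$ and $\kappa$. Products and powers of vectors are taken coordinatewise.

It suffices to prove Proposition~\ref{P:key} when $\cA^*$ is empty. Indeed, replace each $aU_a$, $a\in\cA^*$, by $J$ independent terms equal to $a$ with probability $m_a/J$ and to $0$ otherwise. This leaves $\nu$ unchanged, and for large $J$ it preserves \eqref{H'} with $2\kappa$ in place of $\kappa$. The probability of $\{X=x\}$ is a sum over a fixed finite set of latent counts, so $D$ and its first derivatives converge as $J\to\infty$. The means of the new terms tend to zero, and we pass to a subsequence along which $t$ converges.

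So let $X=N+\sum_kY_k$, and write $\bP$ and $\bE$ for probability and expectation under $\tilde\P(\,\cdot\mid X=x)$. A configuration $(Y_k)$ is admissible if $N=x-\sum_kY_k\ge0$, and its probability is proportional to
\begin{equation}\label{weight}
\prod_kp_k(Y_k)\prod_i\frac{\nu_i^{N_i}}{N_i!}.
\end{equation}
Setting any $Y_k$ to zero preserves admissibility. Put
\[
\eps_i=1/\nu_i,\qquad V=\eps N,\qquad V^k=V+\eps Y_k,\qquad w=V-\one,\qquad w^k=V^k-\one .
\]
Note that $V^k$ depends only on $(Y_l)_{l\ne k}$. Both $V$ and $V^k$ lie in the box $\mathcal V$ whose $i$th side is $[0,\kappa]$ for additive $i$ and $[1/\kappa,\kappa^2]$ for subtractive $i$.

For $y\in\mathcal V$ and $z\in[0,\kappa]^d$, define
\begin{gather*}
\rho_a(y,z)=\prod_{i:a_i>0}\ \prod_{j=0}^{a_i-1}(y_i-jz_i)\prod_{i:a_i<0}\ \prod_{j=1}^{-a_i}(y_i+jz_i)^{-1},\\
R_{k,a}(y,z)=\rho_a(y,z)\;\psi\Bigl(\sum_cp_k(c)\rho_c(y,z)\Bigr).
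\end{gather*}
Here $\psi$ is a fixed smooth function on $\R$ with $\psi(u)=1/u$ for $u\ge1/(2\kappa)$. We write $R_{k,a}$, without arguments, for the random variable $R_{k,a}(V^k,\eps)$. At $(V^k,\eps)$ every $\rho_c$ is non-negative, so the argument of $\psi$ is at least $p_k(0)$. Thus \eqref{weight} gives
\begin{equation}\label{resample}
\bP\bigl(Y_k=a\mid(Y_l)_{l\ne k}\bigr)=p_k(a)R_{k,a}.
\end{equation}

For $t\in\R_+^d$ write $[t]_{k,a}=\sum_i(|a_i|+|\mu_{k,i}|)t_i$. By Cauchy--Schwarz and \eqref{rowsum},
\begin{equation}\label{sumrule}
[t]_{k,a}^2\le2b\,[t^2]_{k,a},\qquad \sum_ap_k(a)[t]_{k,a}=2[t]_{k,0},\qquad \sum_{k,a}p_k(a)[t]_{k,a}\le2\kappa\sum_ix_it_i .
\end{equation}

\begin{lemma}\label{L:smooth}
The function $R_{k,a}(y,z)$ is bounded by $C$. Let $\partial_i$ stand for either $\partial/\partial y_i$ or $\partial/\partial z_i$. For $1\le j\le4$ there is a constant symmetric array $M=M^{k,a}$ such that
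\begin{equation}\label{Marray}
|\partial_{i_1}\cdots\partial_{i_j}R_{k,a}(y,z)|\le M_{i_1\dots i_j},\qquad \sum_{i_2,\dots,i_j}M_{i_1\dots i_j}\le C(|a_{i_1}|+|\mu_{k,i_1}|).
\end{equation}
Moreover, with $u=y-\one$ and $Q_{k,a}=aa^T-a\mu_k^T-\mu_ka^T-\diag(a)$,
\begin{align}
R_{k,a}(y,z)&=1+(a-\mu_k)^Tu+O([u^2+z]_{k,a}),\label{taylor1}\\
(R_{k,a}-R_{k,0})(y,z)&=a^Tu+\tfrac12u^TQ_{k,a}u-\tfrac12\sum_ia_i(a_i-1)z_i\notag\\
&\qquad+\sum_{i,j}A_{ij}u_iz_j+\sum_{i,j,l}A_{ijl}u_iu_ju_l+O([u^4+z^2]_{k,a}),\label{taylor3}
\end{align}
where the coefficients $A$ are bounded in absolute value by $M^{k,a}+M^{k,0}$.
\end{lemma}

\begin{proof}
The function $\rho_c$ involves at most $b$ coordinates and has bounded derivatives. So it satisfies \eqref{Marray} with right side $C|c_{i_1}|$, and $\sum_cp_k(c)\rho_c$ satisfies it with right side $C|\mu_{k,i_1}|$. These weights have bounded sums over $i_1$, so the product and chain rules give \eqref{Marray}.

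By the arithmetic--geometric mean inequality, $\sum M_{i_1\dots i_j}t_{i_1}\cdots t_{i_j}\le C[t^j]_{k,a}$. Now apply Taylor's theorem at $(\one,0)$, where $\rho_c=1$, $\nabla_y\rho_c=c$, $\nabla_y^2\rho_c=cc^T-\diag(c)$ and $\partial\rho_c/\partial z_i=-c_i(c_i-1)/2$. Since $u$ and $z$ are bounded, the terms not displayed are absorbed in the stated remainders.
\end{proof}

Increasing $p_k(a)$ at unit rate changes $p_k(0)$, $\nu$ and $\Sigma$ at rates $-1$, $-a$ and $Q_{k,a}$. Differentiating \eqref{Dfitted} and using \eqref{resample}, we obtain the exact formula
\begin{equation}\label{exact}
\frac{\partial D}{\partial p_k(a)}=\bE\bigl[R_{k,a}-R_{k,0}-a^Tw\bigr]+\tfrac12\tr(Q_{k,a}\Sigma^{-1}).
\end{equation}

\section{Concentration under the conditional law}\label{a:conc}

Fix a threshold $x_*$, and call a vector $a$ \emph{exceptional} if $a_i\ne0$ for some $i$ with $x_i<x_*$. Let $\mathcal F$ be the set of indices $k$ for which $Y_k$ is exceptional. Let $\bP'$ be $\bP$ conditioned on $\mathcal F$ and on $(Y_k)_{k\in\mathcal F}$.

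A \emph{move} is a pair $\alpha=(k,a)$, where $k\notin\mathcal F$ and $a$ is a non-zero, non-exceptional value of $Y_k$. We describe a configuration by the indicators $u_\alpha$ of the events $\{Y_k=a\}$, and write $u\pm\alpha$ for the result of switching $u_\alpha$ on or off. Put
\[
r_\alpha=1_{\{Y_k=0\}}\frac{p_k(a)}{p_k(0)}\rho_a(V,\eps),\qquad \nabla_\alpha f(u)=f(u+\alpha)-f(u).
\]
The rate $r_\alpha$ is positive exactly when $u+\alpha$ is an admissible configuration, and $\nabla_\alpha f$ is only used in that case. By \eqref{H'},
\begin{equation}\label{ratebound}
r_{(k,a)}\le Cp_k(a)\prod_{i:a_i>0}(N_i/x_i)^{a_i}\le Cp_k(a).
\end{equation}

\begin{lemma}[Poincar\'e inequality]\label{L:poincare}
If $x_*=x_*(b,\kappa)$ is large enough, then $\Var'(f)\le2\sum_\alpha\bE'[r_\alpha(\nabla_\alpha f)^2]$ for all $f$.
\end{lemma}

\begin{proof}
By \eqref{weight}, for every function $g$,
\begin{equation}\label{balance}
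\bE'[u_\alpha\, g(u-\alpha)]=\bE'[r_\alpha\, g(u)].
\end{equation}
Write $g_\alpha=\nabla_\alpha f$ and $\mathcal Lf=\sum_\alpha(u_\alpha g_\alpha(u-\alpha)-r_\alpha g_\alpha(u))$. By \eqref{balance}, $\mathcal L$ is self-adjoint and $\bE'[f\mathcal Lf]=\sum_\alpha\bE'[r_\alpha g_\alpha^2]$. Its kernel consists of the constants, because moves can be switched off one at a time. It therefore suffices to prove that $\bE'[(\mathcal Lf)^2]\ge\frac12\bE'[f\mathcal Lf]$.

Let $r_{\alpha\gamma}=r_\alpha(u)r_\gamma(u+\alpha)$, which is symmetric in $\alpha$ and $\gamma$. Expanding the square and applying \eqref{balance} to each term gives
\begin{equation}\label{bochner}
\bE'[(\mathcal Lf)^2]=\bE'\Bigl[\sum_\alpha r_\alpha g_\alpha^2+\sum_{\alpha,\gamma}r_{\alpha\gamma}(\nabla_\alpha\nabla_\gamma f)^2+\sum_{\alpha,\gamma}(r_\alpha r_\gamma-r_{\alpha\gamma})g_\alpha g_\gamma\Bigr].
\end{equation}

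Fix a configuration and two moves $\alpha=(k,a)$ and $\gamma=(l,c)$ with positive rates. Put $y_i=a_ic_i/N_i\ge0$, interpreted as $0$ if $a_ic_i=0$. Then
\[
\frac{r_{\alpha\gamma}}{r_\alpha r_\gamma}=1_{\{k\ne l\}}\prod_i(1-\tau_i),\qquad 1-\tau_i=\frac{(N_i-a_i)!\,(N_i-c_i)!}{N_i!\,(N_i-a_i-c_i)!},
\]
where the last fraction is zero if $N_i<a_i+c_i$. For additive $i$, $\tau_i$ is the probability that a random $c_i$-subset of $N_i$ points meets a given $a_i$-subset. For subtractive $i$, we have $1-\tau_i=\prod_{j=1}^{|c_i|}(1-|a_i|/(N_i+|a_i|+j))$. In both cases $\tau_i\in[0,1]$, and the Bonferroni inequalities give $y_i-3y_i^2\le\tau_i\le y_i$. If $c_i=1$, then $\tau_i=y_i$ exactly. Hence
\[
1-\frac{r_{\alpha\gamma}}{r_\alpha r_\gamma}=1_{\{k=l\}}+\sum_i y_i+E_{\alpha\gamma},\qquad
|E_{\alpha\gamma}|\le1_{\{k=l\}}\sum_iy_i+\sum_{i\ne j}y_iy_j+3\sum_{i:c_i\ne1}y_i^2 .
\]

The kernels $1_{\{k=l\}}$ and $\sum_ia_ic_i/N_i$ are positive semi-definite in $(\alpha,\gamma)$, so they contribute non-negatively to \eqref{bochner}. In the bound on $r_\gamma|E_{\alpha\gamma}|$, each denominator $N_i$ can be replaced by $x_i$, at the cost of replacing $r_\gamma$ by $Cp_l(c)$. For subtractive $i$ this holds because $N_i\ge x_i$. For additive $i$ it follows from \eqref{ratebound}, since $N_i^2$ occurs only when $c_i\ge2$. As $a$ is not exceptional, \eqref{rowsum} now gives
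\[
\sum_\gamma r_\gamma|E_{\alpha\gamma}|\le C\sum_i\frac{|a_i|}{x_i}+C\sum_{i,j}\frac{|a_ia_j|}{x_ix_j}\sum_{l,c}p_l(c)|c_i|\le\frac C{x_*},
\]
with $C$ independent of $x_*$. The matrix $E$ is symmetric, so its contribution inside the expectation in \eqref{bochner} is at least $-(C/x_*)\sum_\alpha r_\alpha g_\alpha^2$. Take $x_*=2C$.
\end{proof}

\begin{lemma}\label{L:apriori}
The numbers $\eta_i=1/x_i+|\bE w_i|+(\bE w_i^4)^{1/2}$ satisfy $\sum_ix_i\eta_i^2\le C\cE$.
\end{lemma}

\begin{proof}
Fix $x_*$ as in Lemma~\ref{L:poincare}, and put $v=\bE'V$ and $h=v-\one$. Apply that lemma first to $V_i$ and then to $(V_i-v_i)^2$. Since $\nabla_{(k,a)}V_i=-\eps_ia_i$, \eqref{ratebound} and \eqref{rowsum} give
\begin{equation}\label{central}
\bE'(V_i-v_i)^2\le C/x_i,\qquad \bE'(V_i-v_i)^4\le C/x_i^2 .
\end{equation}
The $h_i$ are bounded, so $\eta_i^2\le C(x_i^{-2}+\bE h_i^2)$. It suffices to show that $\sum_ix_ih_i^2\le C\cE$ for every conditioning.

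The coordinates with $x_i<x_*$ have $\sum x_i\le x_*^2\cE$. Therefore $|\mathcal F|\le C\cE$ by \eqref{H'}, and $\sum_k\sum_{a\text{ exceptional}}p_k(a)\le C\cE$ by \eqref{rowsum}. Let $p_k'\le\kappa p_k$ be the law $p_k$ conditioned on non-exceptional values, and let $\mu_k'$ be its mean. The constraint $X=x$ gives
\begin{equation}\label{meaneq}
\nu h+\sum_{k\notin\mathcal F}(\bE'Y_k-\mu_k')=\zeta,
\end{equation}
where $\zeta=\sum_{k\in\mathcal F}(\mu_k-Y_k)+\sum_{k\notin\mathcal F}(\mu_k-\mu_k')$ satisfies $|\zeta|_1\le C\cE$.

Let $\mathcal S=\{i:v_i<c_0\}$, where $c_0<1/\kappa$ is a small constant. Every $i\in\mathcal S$ is additive. For a move $(k,a)$ with $a_i>0$, \eqref{balance} and \eqref{ratebound} give $\bP'(Y_k=a)\le Cp_k(a)v_i$. Hence $x_i\le Cx_iv_i+\sum_{k\in\mathcal F}Y_{k,i}$. If $c_0$ is small enough, it follows that
\[
\sum_{i\in\mathcal S}x_i\le2b|\mathcal F|\le C\cE .
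\]

Define a row vector $\sigma$ by $\sigma_i=\log v_i$ for $i\notin\mathcal S$ and $\sigma_i=0$ for $i\in\mathcal S$. Then $|\sigma_i|\le C|h_i|$ for all $i$, and $\sigma_ih_i\ge h_i^2/C$ for $i\notin\mathcal S$. Under $\bP'$, both \eqref{resample} and \eqref{Marray} hold with $p_k'$ in place of $p_k$. Expand about $(v,0)$ using \eqref{central}, and then move from $v$ to $e^\sigma$. This gives, for $k\notin\mathcal F$,
\[
\bP'(Y_k=a)=p_k'(a)\Bigl(\frac{e^{\sigma a}}{\sum_cp_k'(c)e^{\sigma c}}+O\bigl([\eps+1_{\mathcal S}]_{k,a}\bigr)\Bigr).
\]
The main term is $p_k'$ tilted by $\sigma$. By convexity of its cumulant generating function, the mean of $\sigma Y_k$ under this tilted law is at least $\sigma\mu_k'$. Multiplying \eqref{meaneq} by $\sigma$ and using \eqref{sumrule}, we conclude that
\[
\sum_ix_ih_i^2\le C\cE+C\sum_{k,a}p_k(a)\,[|h|]_{k,a}\,[\eps+1_{\mathcal S}]_{k,a}\le C\cE+C\Bigl(\cE\sum_ix_ih_i^2\Bigr)^{1/2}.
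\]
This implies the required bound.
\end{proof}

\section{Conditional moments and proof of Proposition~\ref{P:key}}\label{a:moments}

We return to $\bP$. Since $|w_i^k-w_i|\le C/x_i$, we have $|\bE w_i^k|\le C\eta_i$ and $\bE(w_i^k)^4\le C\eta_i^2$. Define $\chi_{k,a}=R_{k,a}-1-(a-\mu_k)^Tw$. By \eqref{taylor1},
\begin{equation}\label{Rmoments}
|\bE R_{k,a}-1|+\bE(R_{k,a}-1)^2\le C[\eta]_{k,a},\qquad \bE\chi_{k,a}^2\le C[\eta^2]_{k,a}.
\end{equation}
If the variables were jointly Gaussian, $w$ would have conditional covariance $\diag(\eps)-\Sigma^{-1}$ and zero third moments. The next lemma bounds the departures from these values.

\begin{lemma}\label{L:moments}
Let $\Delta=\bE[ww^T]-\diag(\eps)+\Sigma^{-1}$. There is $t\in\R_+^d$ with $\sum_ix_it_i\le C\cE$ such that, for all $i,j,l$,
\[
|\Delta_{ij}|\le t_i+t_j,\qquad |\bE[w_iw_jw_l]|\le t_i+t_j+t_l .
\]
\end{lemma}

\begin{proof}
It suffices to find one such $t$ for each bound and add them. Let $S=\diag(x)^{1/2}$ and $\|a\|=|S^{-1}a|$. Since $\Sigma\succeq\diag(\nu)$, the matrix $S\Sigma^{-1}S$ has operator norm at most $\kappa$.

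\emph{Step 1: integration by parts.} For a triple $\gamma=(k,a,a')$, where $a$ and $a'$ are values of $Y_k$, put
\[
\omega_\gamma=\tfrac12p_k(a)p_k(a'),\quad g_\gamma=a-a',\quad R_\gamma=R_{k,a}R_{k,a'},\quad \eta_\gamma=[\eta]_{k,a}+[\eta]_{k,a'} .
\]
Let $\nabla_\gamma f$ be the value of $f$ with $Y_k$ set to $a$, minus its value with $Y_k$ set to $a'$. Both configurations are admissible when $R_\gamma\ne0$. Define
\[
Z=\sum_{k,a}p_k(a)\chi_{k,a}\,a,\qquad \Gamma(f)=\sum_\gamma\omega_\gamma\,g_\gamma\,\bE[R_\gamma\nabla_\gamma f].
\]
By \eqref{resample}, $\Gamma(f)$ is the sum over $k$ of the expected conditional covariance of $Y_k$ and $f$ given $(Y_l)_{l\ne k}$. Also,
\[
\sum_k\bigl(\bE[Y_k\mid(Y_l)_{l\ne k}]-\mu_k\bigr)=Z+(\Sigma-\diag(\nu))w .
\]
Since $\sum_k(Y_k-\mu_k)=-\diag(\nu)w$, we obtain
\begin{equation}\label{stein}
\Sigma\,\bE[wf]=-\bE[Zf]-\Gamma(f)
\end{equation}
for every scalar or row-vector function $f$.

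We record some consequences of \eqref{rowsum}, \eqref{sumrule}, \eqref{Rmoments} and Lemma~\ref{L:apriori}:
\begin{gather}
\sum_\gamma\omega_\gamma|g_{\gamma,i}|\le\kappa x_i,\qquad \sum_\gamma\omega_\gamma\eta_\gamma^2\le C\cE,\qquad \|g_\gamma\|^2\le C\eta_\gamma,\label{g1}\\
|\bE R_\gamma-1|\le C\eta_\gamma,\qquad |\bE[R_\gamma w_j^k]|\le C\bigl(\eta_j+\sqrt{\eta_j\eta_\gamma}\,\bigr).\label{g2}
\end{gather}
Applying Cauchy--Schwarz to each coordinate of $Z$ also gives
\begin{equation}\label{Zbound}
\bE\|Z\|^2\le\kappa b\sum_{k,a}p_k(a)\,\bE\chi_{k,a}^2\le C\cE .
\end{equation}

\emph{Step 2: third moments.} Put $\bar\eta_j=x_j^{-1}\sum_\gamma\omega_\gamma|g_{\gamma,j}|\eta_\gamma$ and $\xi_i=(\bE(\Sigma^{-1}Z)_i^2)^{1/2}$. By \eqref{g1}, \eqref{Zbound} and Cauchy--Schwarz,
\[
\sum_ix_i(\bar\eta_i^2+\xi_i^2)\le C\cE .
\]
For $f=w_jw_l$ we have
\[
\nabla_\gamma f=-\eps_jg_{\gamma,j}(w^k_l-\eps_la_l)-\eps_lg_{\gamma,l}(w_j^k-\eps_ja'_j).
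\]
Hence \eqref{g1} and \eqref{g2} give $\|\Gamma(f)\|\le C(\eta_j+\eta_l+\bar\eta_j+\bar\eta_l)^{3/2}$. By \eqref{stein},
\[
|\bE[w_iw_jw_l]|\le\xi_i\sqrt{\eta_j\eta_l}+\kappa x_i^{-1/2}\|\Gamma(f)\| .
\]
Since $x_i^{-1}\le\eta_i$, the third-moment bound holds with $t_i=C(\eta_i^2+\bar\eta_i^2+\xi_i^2)$.

\emph{Step 3: second moments.} Apply \eqref{stein} with $f=w^T$, using $\nabla_\gamma w=-\eps g_\gamma$ and $\sum_\gamma\omega_\gamma g_\gamma g_\gamma^T=\Sigma-\diag(\nu)$. Then apply it with $f=Z^T$. The results are
\begin{align*}
\Sigma\Delta&=\sum_\gamma\omega_\gamma(\bE R_\gamma-1)g_\gamma g_\gamma^T\diag(\eps)-\bE[Zw^T],\\
\Sigma\,\bE[wZ^T]&=-\bE[ZZ^T]-\Gamma(Z^T).
\end{align*}
Substitute the second identity into the first. Writing $\|\cdot\|_*$ for the sum of the singular values, \eqref{g1}--\eqref{Zbound} give
\begin{equation}\label{tracenorm}
\|S\Delta S\|_*\le C\cE+C\sum_\gamma\sum_{l,c}\omega_\gamma\,p_l(c)\,\|g_\gamma\|\,\|c\|\,\bigl|\bE[R_\gamma\nabla_\gamma\chi_{l,c}]\bigr| .
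\end{equation}
Here $\|g_\gamma\|\,\|c\|\le C(\eta_\gamma+[\eta]_{l,c})$. We split the sum according to whether $l$ equals the index $k$ in $\gamma$.

If $l=k$, then $R_{l,c}$ does not depend on $Y_k$, so $|\nabla_\gamma\chi_{l,c}|\le C\eta_\gamma$. Since $\sum_cp_k(c)[\eta]_{k,c}\le\eta_\gamma$, these terms contribute at most $C\sum_\gamma\omega_\gamma\eta_\gamma^2\le C\cE$.

If $l\ne k$ and $R_\gamma\ne0$, the mean value theorem gives
\[
\nabla_\gamma\chi_{l,c}=-\sum_i\eps_ig_{\gamma,i}\Bigl(\frac{\partial R_{l,c}}{\partial y_i}(y,\eps)-\frac{\partial R_{l,c}}{\partial y_i}(\one,0)\Bigr)
\]
for some $y\in\mathcal V$ with $|y_j-V^k_j|\le C\eps_j$ for all $j$. Put $\bar M_{ij}=M^{l,c}_{ij}+\sum_{j'}M^{l,c}_{ijj'}$. This matrix is symmetric, with row sums at most $C(|c_i|+|\mu_{l,i}|)$. By Taylor's theorem, the bracket equals
\[
\sum_j\frac{\partial^2R_{l,c}}{\partial y_i\partial y_j}(\one,0)\,w_j^k+O\Bigl(\sum_j\bar M_{ij}\bigl((w_j^k)^2+\eps_j\bigr)\Bigr).
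\]
By \eqref{g2}, it follows that $|\bE[R_\gamma\nabla_\gamma\chi_{l,c}]|\le C\sum_{i,j}x_i^{-1}|g_{\gamma,i}|\bar M_{ij}(\eta_j+\eta_\gamma)$. The terms with $l\ne k$ therefore contribute at most
\[
C\sum_\gamma\sum_{l,c}\sum_{i,j}\omega_\gamma\,p_l(c)\,\frac{|g_{\gamma,i}|}{x_i}\,\bar M_{ij}\,\bigl(\eta_\gamma^2+\eta_j^2+[\eta]_{l,c}^2\bigr).
\]
For the part containing $\eta_\gamma^2$, sum first over $j,l,c$. By \eqref{rowsum} this leaves $C\sum_\gamma\omega_\gamma\eta_\gamma^2$. For the other parts, sum first over $\gamma$. By \eqref{g1} this leaves $C\sum_{l,c}p_l(c)[\eta^2]_{l,c}$. Both are at most $C\cE$.

We have shown that $\|S\Delta S\|_*\le C\cE$. Let $P$ be the positive semi-definite square root of $(S\Delta S)^2$. The spectral decomposition gives $|(S\Delta S)_{ij}|\le\sqrt{P_{ii}P_{jj}}$. So the second-moment bound holds with $t_i=P_{ii}/x_i$, and $\sum_ix_it_i=\tr P\le C\cE$.
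\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
By \eqref{resample}, \eqref{Rmoments} and \eqref{sumrule},
\[
\bE Y_{k,j}=\mu_{k,j}+O([\eta]_{k,0}),\qquad \bE[w_i^kY_{k,j}]=O(\eta_i+[\eta]_{k,0}).
\]
Since $w^k=w+\eps Y_k$ and $\eps_i\le\kappa\eta_i$, it follows that
\begin{align*}
\bE w_i^k&=\bE w_i+\eps_i\mu_{k,i}+O(\eta_i^2+[\eta]_{k,0}^2),\\
\bE[w_i^kw_j^k]&=\bE[w_iw_j]+O(\eta_i^2+\eta_j^2+[\eta]_{k,0}^2),\\
\bE[w_i^kw_j^kw_l^k]&=\bE[w_iw_jw_l]+O(\eta_i^2+\eta_j^2+\eta_l^2).
\end{align*}
Insert \eqref{taylor3}, with $u=w^k$ and $z=\eps$, into \eqref{exact}. The terms $a^T\bE w$ cancel, and
\[
\sum_ia_i\eps_i\mu_{k,i}-\tfrac12\sum_ia_i(a_i-1)\eps_i=-\tfrac12\tr\bigl(Q_{k,a}\diag(\eps)\bigr).
\]
Therefore
\[
\frac{\partial D}{\partial p_k(a)}=\tfrac12\tr(Q_{k,a}\Delta)+\sum_{i,j,l}A_{ijl}\,\bE[w_iw_jw_l]+O([\eta^2]_{k,a}).
\]
The $i$th absolute row sum of $Q_{k,a}$ is at most $C(|a_i|+|\mu_{k,i}|)$. By Lemmas~\ref{L:smooth} and~\ref{L:moments}, the right side is $O([t+\eta^2]_{k,a})$. In view of Lemma~\ref{L:apriori}, the proposition holds with the vector $C(t+\eta^2)$.
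\end{proof}

\section{Examples}\label{a:examples}

\begin{example}[Capture--recapture with misidentification]
In the model of \cite{Link,ZBF} with $r$ occasions, the coordinates are indexed by the non-empty sets of occasions. An animal identified correctly on the set $F$, and misidentified on the disjoint set $F'$, contributes $e_F+\sum_{j\in F'}e_{\{j\}}$, where $e_\emptyset=0$. Theorem~\ref{T:sparse} applies with $b=r$ and with $O$ the set of histories having at least two sightings. Under its hypotheses, the gradient error is at most $C(r,\kappa)\,G\sum_j1/x_{\{j\}}$. Only the $r$ single-sighting counts need to be large. The other $2^r-r-1$ counts may be as small as $0$ or $1$. They can make $\hat L/L$ large, but essentially only through a factor independent of $\theta$.
\end{example}

\begin{example}[Integer-valued autoregression]
In the model of \cite{PDF} with Poisson innovations, each observation is a Poisson variable plus independent binomial thinnings of earlier observations. The likelihood given the initial values is that of \eqref{M} with $b=1$, where $d$ is the length of the series and the $Y_k$ are Bernoulli terms. As noted in \cite{Goodman}, this model lies outside the i.i.d.\ framework. Theorem~\ref{T:main} applies to a series of any length for which \eqref{sufficient} holds.
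\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
Let $X_i=N_i+3U_i$, where all the variables are independent and Poisson, with $\E N_i=n$ and $\E U_i=n\theta$. Assumptions (A1)--(A3) hold for any fixed $\theta_0>0$. The error $D$ is a sum of one-dimensional errors $D_i$.

Put $y=x_i/n$ and $z=e^{\hat s_i}$, so that $z+3\theta z^3=y$. The fitted value of $U_i$ is $\tau x_i$, where $\tau=(1-z/y)/3$ and $\partial\tau/\partial\theta>0$. The $j$th tilted cumulant of $X_i$ is $x_i(1+(3^j-3)\tau)$. The classical expansion \cite{Daniels} therefore gives $nD_i\to\phi(\tau)/y$, where
\[
\phi(\tau)=\frac{1+78\tau}{8(1+6\tau)^2}-\frac{5(1+24\tau)^2}{24(1+6\tau)^3}=-\frac1{12}+2\tau+O(\tau^2).
\]
By \cite[Section~4.2]{Goodman}, $\partial D_i/\partial\theta$ is a continuously differentiable function of $(\theta,y,1/n)$ that vanishes at $1/n=0$. Hence $n\,\partial D_i/\partial\theta$ converges locally uniformly, and its limit must be the $\theta$-derivative of $\phi(\tau)/y$.

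Take $\theta_0$ small, so that $\phi<0$ and $\phi'>0$ at the relevant values of $\tau$. For large $n$, for $\theta$ near $\theta_0$ and for $|x-\bar x|_\infty\le\delta n$ with $\delta$ small, there is then $c>0$ such that
\[
D\le-cd/n,\qquad \partial D/\partial\theta\ge cd/n .
\]
Both bounds in \eqref{mainbound} are thus attained up to constants, and $\hat L/L\to1$ requires $d=o(n)$. At $\theta_\MLE$ the derivative of $\log\hat L$ is at most $-cd/n$, while its second derivative is $O(nd)$ throughout. So $\theta_\MLE-\hat\theta_\MLE\ge c'/n^2$ for some $c'>0$. This difference is negligible compared with $(nd)^{-1/2}$ only if $d=o(n^3)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BH} A.~Barvinok and J.~A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Advances in Applied Mathematics}, 45:252--289, 2010.

\bibitem{BCDP} A.-S. Boudou, P.~Caputo, P.~Dai~Pra, and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{Journal of Functional Analysis}, 232:222--258, 2006.

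\bibitem{BLP} P.~Br\"and\'en, J.~Leake, and I.~Pak. Lower bounds for contingency tables via Lorentzian polynomials. arXiv:2008.05907.

\bibitem{Chatterjee} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probability Theory and Related Fields}, 138:305--321, 2007.

\bibitem{CCCYZ} X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin, and X.~Zhang. Rapid mixing on random regular graphs beyond uniqueness. Preprint, 2025.

\bibitem{Daniels} H.~E. Daniels. Saddlepoint approximations in statistics. \emph{Annals of Mathematical Statistics}, 25:631--650, 1954.

\bibitem{DMS} S.~Demko, W.~F. Moss, and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Mathematics of Computation}, 43:491--499, 1984.

\bibitem{Goodman} J.~Goodman. Asymptotic accuracy of the saddlepoint approximation for maximum likelihood estimation. \emph{Annals of Statistics}, 50:2021--2046, 2022. arXiv:2005.11028.

\bibitem{Katsevich} A.~Katsevich. Saddlepoint approximation and central limit theorem for densities in high dimensions. arXiv:2510.21545.

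\bibitem{KKO} Y.~Kondratiev, T.~Kuna, and N.~Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electronic Journal of Probability}, 18, 2013.

\bibitem{LM} J.~Leake and M.~Mohammadi~Yekta. Log-concavity and approximate counting for totally unimodular polytopes. arXiv:2609.39917.

\bibitem{Link} W.~A. Link, J.~Yoshizaki, L.~L. Bailey, and K.~H. Pollock. Uncovering a latent multinomial: analysis of mark--recapture data with misidentification. \emph{Biometrics}, 66:178--185, 2010.

\bibitem{Ogden} H.~E. Ogden. On asymptotic validity of naive inference with an approximate likelihood. \emph{Biometrika}, 104:153--164, 2017.

\bibitem{OFG1} G.~Oketch, R.~M. Fewster, and J.~Goodman. What is the price of approximation? The saddlepoint approximation to a likelihood function. arXiv:2504.07324.

\bibitem{OFG2} G.~Oketch, R.~M. Fewster, and J.~Goodman. A general framework for computation and estimation using the saddlepoint approximation. arXiv:2607.17464.

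\bibitem{PDF} X.~Pedeli, A.~C. Davison, and K.~Fokianos. Likelihood estimation for the INAR($p$) model by saddlepoint approximation. \emph{Journal of the American Statistical Association}, 110:1229--1238, 2015.

\bibitem{TR} Y.~Tang and N.~Reid. Laplace and saddlepoint approximations in high dimensions. arXiv:2107.10885.

\bibitem{Vardi} Y.~Vardi. Network tomography: estimating source-destination traffic intensities from link data. \emph{Journal of the American Statistical Association}, 91:365--377, 1996.

\bibitem{ZBF} W.~Zhang, M.~V. Bravington, and R.~M. Fewster. Fast likelihood-based inference for latent count models using the saddlepoint approximation. \emph{Biometrics}, 75:723--733, 2019.

\end{thebibliography}
\end{document}
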